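\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\title[Propagation of chaos without a hierarchy]{Entropic propagation of chaos for divergence free $L^p$ interactions without a hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Han's $O(k^2/n^2)$ relative entropy estimate for $k$ out of $n$ diffusing particles on the torus, with a divergence free interaction $K\in L^p$, $p>d$, and a bounded initial joint density. Parseval's identity reduces the estimate for every $k$ to the cases $k=n$ and $k=1$. The first follows from the maximum principle, and the second from a forced heat equation. No hierarchy of differential inequalities is derived or solved. The resulting bound also holds for the $\chi^2$ divergence, and it is uniform in time for interactions of any strength.
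\end{abstract}

\maketitle

\section{Introduction}

We compare the system of $n\ge2$ particles
\begin{equation}\label{particles}
dX_t^i=\frac1{n-1}\sum_{j\ne i}K(X_t^i-X_t^j)\,dt+dW_t^i,\qquad i=1,\dots,n,
\end{equation}
driven by independent Brownian motions on $\T^d=\mathbb R^d/\mathbb Z^d$, with independent copies of the McKean--Vlasov process
\begin{equation}\label{limit}
dX_t=(K*\mu_t)(X_t)\,dt+dW_t,\qquad \mu_t=\operatorname{Law}(X_t).
\end{equation}

For a class of interactions containing the bounded ones, Lacker \cite{Lacker} showed that the law of $k$ particles is within $O(k^2/n^2)$ of $\mu_t^{\otimes k}$ in relative entropy. The main theorem of Han \cite[Theorem 1.2]{Han} gives this rate for singular, divergence free $K$. The purpose of this paper is to prove that theorem, in a stronger form, by an elementary argument. The separate short time results of \cite{Han} on linear growth and fractional noise are not considered.

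The table places the argument among other proofs of sharp rates for singular kernels. Section \ref{comparison} has the details.

\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
\hline
 & Initial law & Method & Time range\\
\hline
\cite{Han} & bounded joint density & entropy hierarchy & $[0,T]$; uniform for small $K$\\
\hline
\cite{Wang} & chaotic & entropy--Fisher hierarchy & $[0,T]$; uniform for small $K$\\
\hline
\cite{DJ25} & product & correlation hierarchy & short time\\
\hline
Here & bounded joint density & one heat equation & uniform\\
\hline
\end{tabular}
\end{center}

Our notation is as follows. Absolutely continuous measures are identified with their densities, and bounds on densities hold almost everywhere. Integrals and the norms $\|\cdot\|_p$ refer to Lebesgue measure. For a function $f$ on $(\T^d)^n$, the marginal $f^{(k)}$ is its integral over the last $n-k$ variables. For probability densities $r$ and $q>0$, set
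\[
H(r\mid q)=\int r\log\frac rq,\qquad
\chi^2(r\mid q)=\int\frac{(r-q)^2}{q}=\int\frac{r^2}{q}-1 .
\]
Since $\log x\le x-1$, we have $H\le\chi^2$.

\subsection{Sharp rate for singular interactions}

\begin{assumption}\label{kernel}
The field $K:\T^d\to\mathbb R^d$ belongs to $L^p$ for some $p>d$, and its distributional divergence is zero.
\end{assumption}

If $d=1$ then $K$ is constant almost everywhere, so we may always take $p>\max(d,2)$. In particular $K\in L^2$. We use a Borel version with $K(0)=0$.

As in \cite{Han}, well-posedness is taken from the literature. By \cite[Theorem 1.1]{HRZ}, which extends \cite{KR}, equations \eqref{particles} and \eqref{limit} have unique strong solutions under Assumption \ref{kernel}. So does the equation $dY_t=b(t,Y_t)\,dt+dW_t$ on $\T^d$ whenever $\sup_t\|b(t,\cdot)\|_p<\infty$. By the Yamada--Watanabe theorem, uniqueness in law holds for this last equation and for \eqref{particles}. We write $\rho_t$ for the law of $(X_t^1,\dots,X_t^n)$.

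\begin{theorem}\label{main}
Let $K$ satisfy Assumption \ref{kernel}. Fix $n\ge2$, $\lambda>1$ and $C_0\ge0$, and suppose that
\begin{enumerate}
\item $\rho_0$ is exchangeable;
\item $\rho_0$ has a density with $\rho_0\le\lambda$;
\item $\mu_0$ has a density with $\lambda^{-1}\le\mu_0\le\lambda$;
\item $H(\rho_0^{(k)}\mid\mu_0^{\otimes k})\le C_0k^2/n^2$ for $k=1$ and for $k=n$.
\end{enumerate}
Then $\rho_t$ is exchangeable, and for all $t\ge0$ and $1\le k\le n$,
\begin{equation}\label{mainbound}
H(\rho_t^{(k)}\mid\mu_t^{\otimes k})\le\chi^2(\rho_t^{(k)}\mid\mu_t^{\otimes k})
\le\lambda^2\bigl(2C_0+A+A\|K\|_2^2\bigr)\frac{k^2}{n^2},
\end{equation}
where
\begin{equation}\label{defA}
A:=\max\Bigl\{\int\mu_0^2,\ \int\mu_0^{-1}\Bigr\}^n\le e^{4\lambda(C_0+\log\lambda)}.
\end{equation}
\end{theorem}

The estimate in \cite[Theorem 1.2]{Han} is
\[
H(\rho_t^{(k)}\mid\mu_t^{\otimes k})\le 2C\frac{k^2}{n^2}+C\exp\Bigl(-2n\bigl(e^{-\gamma T}-\tfrac kn\bigr)_+^2\Bigr),
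\qquad t\le T,\quad n\ge6e^{\gamma T},
\]
where the constants produced by the proof depend on $\lambda$, $K$, $T$ and $C_0$. It follows from \eqref{mainbound} for any choice of $\gamma$. The proof of Theorem \ref{main} occupies Section \ref{proof}.

\subsubsection{The initial condition}
The hypotheses in \cite{Han} are stronger than ours. The densities there are smooth, $\rho_0\ge\lambda^{-1}$, condition (4) holds for every $k$, and all of this is assumed for every $n$ with the same $\lambda$, $C_0$ and $\mu_0$. As Han observes, this forces $\mu_0\equiv1$; see also \eqref{flat} below. In that setting $A=1$, and our constant is $\lambda^2(2C_0+1+\|K\|_2^2)$. We do not rely on this observation: Theorem \ref{main} concerns a single $n$, for which $\mu_0$ need not be uniform.

\subsubsection{Uniformity in time}
A time uniform version of the estimate is indicated in \cite{Han} for sufficiently small $K$, by way of a logarithmic Sobolev inequality and the results of \cite{LL}. The bound \eqref{mainbound} is uniform in time with no smallness condition and no additional argument.

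\subsubsection{Comparison with earlier work}\label{comparison}
Han bounds the conditional density of one particle given $k$ others and deduces a transport inequality. He then differentiates the entropy of every marginal, obtains $n$ coupled differential inequalities, and refers to \cite{Lacker} for their solution. Such systems can now be solved more quickly, by a comparison principle \cite{Wang} or through the Yule process \cite[Section 3.1]{AL}. This shortens the last step and leaves the others in place. Our proof uses none of these steps. It retains only the maximum principle, whose use in this context comes from \cite{GLM}.

Wang \cite{Wang} removes condition (2) and allows $K\in L^d$. His proof uses a hierarchy containing Fisher informations, a large deviation estimate of Jabin--Wang type, and bounds on two derivatives of $\log\mu_t$. Hierarchies in $L^2$ are studied in \cite{HR} for bounded kernels, in \cite{DJ25} for square integrable kernels on a short time interval, and in \cite{BBJS} for singular divergence free kernels over long times. These works admit initial laws that Theorem \ref{main} does not.

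Our method has a different source. Lemma \ref{marginals} is a consequence of Hoeffding's orthogonal decomposition \cite{Hoeffding}, and is a second order form of an inequality in \cite{DKS}. Bodineau, Gallagher and Saint-Raymond \cite{BGS} combined this decomposition with a global $L^2$ bound to control correlations near equilibrium; see also \cite{DS}. The closest argument is that of Duerinckx and Jabin \cite{DJ26}, who insert the resulting bound on pair correlations into the equation for the first marginal and so derive the linearized Vlasov equation. What we add is that Han's hypotheses place \eqref{particles} in this regime, and that the same decomposition then gives the sharp dependence on both $k$ and $n$.

\subsubsection{Idea of the proof}
Write $D_k=\chi^2(\rho_t^{(k)}\mid\mu_t^{\otimes k})$. Exchangeability alone implies
\[
D_k\le kD_1+\frac{k^2}{n^2}D_n .
\]
The maximum principle gives $D_n=O(1)$, so it remains to show that $D_1=O(n^{-2})$. The unweighted form of the same inequality, with $k=2$, says that pair correlations are $O(1/n)$ in $L^2$. Because $K$ is divergence free, the error in the first marginal solves a heat equation with constant drift, forced only by these correlations. Hence this error is $O(1/n)$ in $L^2$ as well.

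\section{Divergence free integrable interaction}\label{proof}

We prove two lemmas, and then treat the cases $k=n$, $k=1$ and general $k$ in turn.

\subsection{Pointwise bounds on the densities}

The first lemma is the usual maximum principle. We include the approximation argument needed for a singular drift.

\begin{lemma}\label{maximum}
Let $b\in L^2([0,T]\times\T^m;\mathbb R^m)$ be divergence free in space, and let $Y$ solve an equation $dY_t=b(t,Y_t)\,dt+dW_t$ for which uniqueness in law holds. If $Y_0$ has a density $r_0$ with values in $[\alpha,\lambda]$, where $\alpha\ge0$, then $Y_T$ has a density $r_T$ with values in $[\alpha,\lambda]$. Moreover $\int\phi(r_T)\le\int\phi(r_0)$ for every continuous convex function $\phi$ on $[\alpha,\lambda]$.
\end{lemma}

\begin{proof}
Suppose that $b$ is smooth. Constants solve the Fokker--Planck equation, so the transition density $P(x,y)$ from time $0$ to time $T$ has integral one in each variable. Thus $r_T(y)=\int r_0(x)P(x,y)\,dx$ is an average of values of $r_0$. This gives the bounds, and Jensen's inequality gives the last assertion.

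In general, mollify $b$ to get smooth divergence free fields $b^\varepsilon\to b$ in $L^2$. Let $B$ be a Brownian motion on $\T^m$ with initial density $r_0$, put
\[
Z^\varepsilon=\exp\Bigl(\int_0^Tb^\varepsilon(t,B_t)\cdot dB_t-\frac12\int_0^T|b^\varepsilon(t,B_t)|^2dt\Bigr),
\]
and define $Z$ in the same way from $b$. Since $B_t$ has density at most $\lambda$, It\^o's isometry shows that $Z$ is well defined and that $Z^\varepsilon\to Z$ in probability. By Girsanov's theorem, $B$ solves the equation with drift $b^\varepsilon$ under $Z^\varepsilon d\mathbb P$. The smooth case applies to its densities $r_t^\varepsilon$, so
\[
\E[Z^\varepsilon\log Z^\varepsilon]=\frac12\int_0^T\!\!\int|b^\varepsilon|^2r_t^\varepsilon\,dx\,dt\le\frac\lambda2\|b^\varepsilon\|_2^2 .
\]
The $Z^\varepsilon$ are therefore uniformly integrable, whence $Z^\varepsilon\to Z$ in $L^1$ and $\E Z=1$. By Girsanov's theorem and uniqueness, the law of $B$ under $Z\,d\mathbb P$ is that of $Y$. Hence $r_T^\varepsilon$ converges in $L^1$ to a density of $Y_T$, and both conclusions pass to the limit.
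\end{proof}

\subsection{A functional inequality for marginals}

\begin{lemma}\label{marginals}
Let $\nu$ be a probability density on $\T^d$ that is bounded away from zero. Let $f$ be a bounded symmetric function on $(\T^d)^n$ with $\int f=0$, and put $N_k=\int|f^{(k)}|^2/\nu^{\otimes k}$. Then
\[
N_k\le kN_1+\frac{k^2}{n^2}N_n,\qquad 1\le k\le n .
\]
\end{lemma}

\begin{proof}
Take a real orthonormal basis $(e_a)_{a\ge0}$ of $L^2(\nu)$ with $e_0=1$, and set
\[
c(a_1,\dots,a_n)=\int f(x)\,e_{a_1}(x_1)\cdots e_{a_n}(x_n)\,dx .
\]
The function $c$ is symmetric and $c(0,\dots,0)=0$. The coefficients of $f^{(k)}/\nu^{\otimes k}$ in the product basis of $L^2(\nu^{\otimes k})$ are $c(a_1,\dots,a_k,0,\dots,0)$. Group them by the number $m$ of nonzero indices. Parseval's identity becomes
\[
N_k=\sum_{m=1}^k\binom kmS_m,\qquad S_m:=\sum_{a_1,\dots,a_m\ge1}c(a_1,\dots,a_m,0,\dots,0)^2 .
\]
The term $m=1$ equals $kN_1$. For $m\ge2$ we have $\binom km\le(\frac kn)^m\binom nm\le\frac{k^2}{n^2}\binom nm$, so the other terms add up to at most $\frac{k^2}{n^2}N_n$.
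\end{proof}

\subsection{Global estimates}

From now on the hypotheses of Theorem \ref{main} are in force. Uniqueness in law shows that $\rho_t$ is exchangeable.

We first check \eqref{defA}, which is trivial if $\mu_0\equiv1$. Let $s=\int\sqrt{\mu_0}$. Condition (2), Jensen's inequality and condition (4) with $k=n$ give
\[
\sqrt\lambda\,s^n\ge\int\sqrt{\rho_0\,\mu_0^{\otimes n}}\ge\exp\bigl(-\tfrac12H(\rho_0\mid\mu_0^{\otimes n})\bigr)\ge e^{-C_0/2}.
\]
Thus $\int(\sqrt{\mu_0}-1)^2=2(1-s)\le-2\log s\le(C_0+\log\lambda)/n$. By condition (3), both $(\mu_0-1)^2$ and $(\mu_0-1)^2/\mu_0$ are at most $4\lambda(\sqrt{\mu_0}-1)^2$. Their integrals are $\int\mu_0^2-1$ and $\int\mu_0^{-1}-1$, so
\begin{equation}\label{flat}
1\le A^{1/n}\le1+\frac{4\lambda(C_0+\log\lambda)}n .
\end{equation}
This proves \eqref{defA}.

The drift of \eqref{particles} is square integrable and divergence free on $(\T^d)^n$. The drift $K*\mu_t$ of \eqref{limit} is divergence free and satisfies $\|K*\mu_t\|_p\le\|K\|_p$. Lemma \ref{maximum} applies to both. Taking $\phi(x)=x^2$ and $\phi(x)=1/x$ for the second, we get, for all $t\ge0$,
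\begin{equation}\label{bounds}
\rho_t\le\lambda,\qquad\lambda^{-1}\le\mu_t\le\lambda,\qquad
\Bigl(\int\mu_t^2\Bigr)^n\le A,\qquad\Bigl(\int\mu_t^{-1}\Bigr)^n\le A .
\end{equation}
The difference $f_t:=\rho_t-\mu_t^{\otimes n}$ is bounded and symmetric, has integral zero, and satisfies
\begin{equation}\label{global}
\|f_t\|_2^2\le\|\rho_t\|_2^2+\|\mu_t^{\otimes n}\|_2^2\le\lambda+A\le2\lambda A,
\qquad
\int\frac{f_t^2}{\mu_t^{\otimes n}}\le\int\frac{\rho_t^2}{\mu_t^{\otimes n}}\le\lambda^2A .
\end{equation}

\subsection{The first marginal}

Let $u_t=f_t^{(1)}=\rho_t^{(1)}-\mu_t$, and define $g_t$ by
\begin{equation}\label{split}
f_t^{(2)}(x,y)=u_t(x)+u_t(y)+g_t(x,y).
\end{equation}
The three terms on the right are orthogonal in $L^2$, since $u_t$ has integral zero and $g_t$ has integral zero in each variable. Lemma \ref{marginals} with $\nu=1$ and $k=2$, followed by \eqref{global}, yields
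\begin{equation}\label{pair}
\|g_t\|_2^2=\|f_t^{(2)}\|_2^2-2\|u_t\|_2^2\le\frac{8\lambda A}{n^2}.
\end{equation}

For smooth $\varphi$ on $\T^d$, apply It\^o's formula to $\varphi(X_t^1)$ and $\varphi(X_t)$, take expectations and subtract. All terms are integrable by \eqref{bounds}. Using exchangeability, we find that $t\mapsto\int\varphi u_t$ is absolutely continuous, with
\[
\frac d{dt}\int\varphi u_t=\frac12\int u_t\Delta\varphi+\iint\nabla\varphi(x)\cdot K(x-y)\,f_t^{(2)}(x,y)\,dx\,dy .
\]
Substitute \eqref{split}. The term $u_t(y)$ contributes nothing, because $\nabla\cdot K=0$ means that $\int\nabla\varphi(x)\cdot K(x-y)\,dx=0$. What remains is the weak form of
\begin{equation}\label{heat}
\partial_tu_t+\kappa\cdot\nabla u_t=\tfrac12\Delta u_t-\nabla\cdot R_t,
\qquad\kappa:=\int K,\quad R_t(x):=\int K(x-y)g_t(x,y)\,dy .
\end{equation}
The Cauchy--Schwarz inequality gives $\|R_t\|_2\le\|K\|_2\|g_t\|_2$.

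Take $\varphi(x)=e^{-2\pi i\xi\cdot x}$ with $\xi\in\mathbb Z^d\setminus\{0\}$. The Fourier coefficients $\hat u=\hat u_t(\xi)$ and $\hat R=\hat R_t(\xi)$ satisfy $\frac d{dt}\hat u=-(2\pi^2|\xi|^2+2\pi i\,\kappa\cdot\xi)\hat u-2\pi i\,\xi\cdot\hat R$. Hence, for almost every $t$,
\[
\frac d{dt}|\hat u|^2\le-4\pi^2|\xi|^2|\hat u|^2+4\pi|\xi||\hat u||\hat R|\le-2\pi^2|\hat u|^2+2|\hat R|^2 .
\]
Integrate in time and sum over $\xi$. As $\hat u_t(0)=0$, we obtain
\[
\|u_t\|_2^2\le\|u_0\|_2^2+2\int_0^te^{-2\pi^2(t-\tau)}\|R_\tau\|_2^2\,d\tau
\le\|u_0\|_2^2+\frac{\|K\|_2^2}{\pi^2}\sup_{\tau\ge0}\|g_\tau\|_2^2 .
\]
For $a\in[0,\lambda]$ and $b\in(0,\lambda]$, Taylor's formula gives $a\log(a/b)-a+b\ge(a-b)^2/(2\lambda)$. Therefore $\|u_0\|_2^2\le2\lambda H(\rho_0^{(1)}\mid\mu_0)\le2\lambda C_0/n^2$. Together with \eqref{pair} and $8<\pi^2$, this shows that
\begin{equation}\label{one}
\|u_t\|_2^2\le\frac{\lambda\,(2C_0+A\|K\|_2^2)}{n^2},\qquad t\ge0 .
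\end{equation}

\subsection{Relative entropy of \texorpdfstring{$k$}{k} particles}

Apply Lemma \ref{marginals} to $f_t$ once more, now with $\nu=\mu_t$, so that $N_k=\chi^2(\rho_t^{(k)}\mid\mu_t^{\otimes k})$. We have $N_1\le\lambda\|u_t\|_2^2$ by \eqref{bounds}, and $N_n\le\lambda^2A$ by \eqref{global}. With \eqref{one}, this gives
\[
H(\rho_t^{(k)}\mid\mu_t^{\otimes k})\le\chi^2(\rho_t^{(k)}\mid\mu_t^{\otimes k})
\le\lambda^2\bigl(2C_0+A\|K\|_2^2\bigr)\frac k{n^2}+\lambda^2A\,\frac{k^2}{n^2}.
\]
Since $k\le k^2$, Theorem \ref{main} follows. \qed

\section{Concluding remarks}

We close with two comments on the scope of the argument.
\begin{enumerate}
\item The condition $p>d$ serves only for well-posedness, and the estimates involve no norm of $K$ other than $\|K\|_2$. The Biot--Savart kernel is not square integrable, so it is covered neither here nor in \cite{Han}.
\item Condition (2) is what makes the global bounds \eqref{global} immediate. It excludes $\rho_0=\mu_0^{\otimes n}$ for a fixed nonuniform $\mu_0$ and large $n$, a case treated in \cite{Wang}. Lemma \ref{marginals} remains valid for such data, but the estimates for $k=n$ and $k=1$ would need different proofs.
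\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AL} M. Arnese and D. Lacker, \emph{Sharp propagation of chaos for mean field Langevin dynamics, control, and games}, arXiv:2603.10988 (2026).

\bibitem{BBJS} A. B\'ejar-L\'opez, A. Blaustein, P.-E. Jabin and J. Soler, \emph{Longtime and chaotic dynamics in microscopic systems with singular interactions}, arXiv:2411.08614 (2024).

\bibitem{BGS} T. Bodineau, I. Gallagher and L. Saint-Raymond, \emph{From hard sphere dynamics to the Stokes--Fourier equations: an $L^2$ analysis of the Boltzmann--Grad limit}, Ann. PDE 3 (2017); arXiv:1511.03057.

\bibitem{DKS} A. Dembo, A. Kagan and L. A. Shepp, \emph{Remarks on the maximum correlation coefficient}, Bernoulli 7 (2001), 343--350.

\bibitem{DJ25} M. Duerinckx and P.-E. Jabin, \emph{Correlation estimates for Brownian particles with singular interactions}, arXiv:2510.01507 (2025).

\bibitem{DJ26} M. Duerinckx and P.-E. Jabin, \emph{Singular mean-field limits for fluctuations around equilibrium}, arXiv:2605.28979 (2026).

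\bibitem{DS} M. Duerinckx and L. Saint-Raymond, \emph{Lenard--Balescu correction to mean-field theory}, Probab. Math. Phys. 2 (2021), 27--69.

\bibitem{GLM} A. Guillin, P. Le Bris and P. Monmarch\'e, \emph{Uniform in time propagation of chaos for the 2D vortex model and other singular stochastic systems}, arXiv:2108.08675 (2021).

\bibitem{Han} Y. Han, \emph{Entropic propagation of chaos for mean field diffusion with $L^p$ interactions via hierarchy, linear growth and fractional noise}, arXiv preprint (May 2022).

\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang, \emph{Strong convergence of propagation of chaos for McKean--Vlasov SDEs with singular interactions}, SIAM J. Math. Anal. 56 (2024); arXiv:2204.07952.

\bibitem{HR} E. Hess-Childs and K. Rowan, \emph{Higher-order propagation of chaos in $L^2$ for interacting diffusions}, arXiv preprint (2023).

\bibitem{Hoeffding} W. Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. 19 (1948), 293--325.

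\bibitem{KR} N. V. Krylov and M. R\"ockner, \emph{Strong solutions of stochastic equations with singular time dependent drift}, Probab. Theory Related Fields 131 (2005), 154--196.

\bibitem{Lacker} D. Lacker, \emph{Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions}, Probab. Math. Phys. 4 (2023), 377--432.

\bibitem{LL} D. Lacker and L. Le Flem, \emph{Sharp uniform-in-time propagation of chaos}, Probab. Theory Related Fields 187 (2023), 443--480.

\bibitem{Wang} S. Wang, \emph{Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels}, arXiv:2403.13161 (2024).

\end{thebibliography}

\end{document}
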